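\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\algtext*{EndIf}
\algtext*{EndFor}

\newcommand{\CH}{CH(S)}
\newcommand{\Greedy}{\textsc{HullGreedy}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Plane Spanners of Degree 3 in Convex Position:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biniaz, Bose, De Carufel, Gavoille, Maheshwari, and Smid proved that every finite planar point set in convex position has a plane spanner of degree at most 3 and stretch factor at most $\frac{3+4\pi}{3}\approx 5.19$. We give a short, self-contained proof with a smaller constant.
\begin{enumerate}
\item The greedy $5$-spanner algorithm, started from the convex hull, adds only pairwise disjoint segments. The reason is that the exterior angles of a convex polygon sum to $2\pi$.
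\item One trigonometric identity lowers the constant in this proof from $5$ to $2+\sqrt5\approx 4.24$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Consider a graph $G$ whose vertices are the points of a finite planar set $S$ and whose edges are straight segments, weighted by their Euclidean lengths. We write $|uv|$ for the Euclidean distance between $u$ and $v$, and $|uv|_G$ for their distance in $G$. If $|uv|_G\leqslant t|uv|$ for all $u,v\in S$, then $G$ is a \emph{$t$-spanner}, and the least such $t$ is its \emph{stretch factor}. We call $G$ \emph{plane} if its edges meet only at common endpoints. Its \emph{degree} is the largest number of edges at a vertex. The book~\cite{NS} gives general background.

For arbitrary point sets, a constant stretch factor can be achieved by plane graphs, as shown by Chew~\cite{Chew}, and by graphs of degree 3, as shown by Das and Heffernan~\cite{DH}. Bonichon \emph{et al.}~\cite{BKPX} achieved it with plane graphs of degree 4. Kanj \emph{et al.}~\cite{KPT} reduced the stretch factor for degree 4 to 20. They also showed that for points in convex position degree 3 suffices and degree 2 does not.

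The main theorem of Biniaz \emph{et al.}~\cite{BBD} lowers the stretch factor for convex position and degree 3 to $\frac{3+4\pi}{3}$. Their proof cuts the convex hull at a diametral pair and joins the two resulting chains by a recursively defined matching. This gives stretch factor $2\tau+1$ if both chains have stretch factor at most $\tau$. Most of the work goes into the bound $\tau\leqslant\frac{2\pi}{3}$ for a convex chain in a lune, which takes a case analysis and the maximization of two functions of two variables. The diametral points themselves are handled by a theorem of Amani \emph{et al.}~\cite{Amani}. Later, Bakhshesh and Farshi~\cite{BF} used the path-greedy algorithm of Alth\"ofer \emph{et al.}~\cite{ADD} to obtain the same degree and stretch factor, together with total weight proportional to that of a minimum spanning tree.

In Section~\ref{convex-section} we prove the theorem of~\cite{BBD} with stretch factor $5$, and then with $2+\sqrt5$. The proof does not cut the hull in advance, and it needs no diametral pair, lune, or calculus. Two of its ingredients come from the papers above. The use of the greedy algorithm for this problem is due to~\cite{BF}, and the estimate~\eqref{detour} for a detour through a shorter chord is the $2\tau+1$ estimate of~\cite{BBD}. Our contribution is the step that replaces the lune theorem: two greedy edges that meet would force three edge-disjoint parts of the hull to turn by more than $\frac{2\pi}{3}$ each.

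\section{Preliminaries}

A finite set $S$ is in \emph{convex position} if all its points lie on the boundary of its convex hull; collinear triples are allowed. If $S$ lies on one line, the path through its points in order is a plane $1$-spanner, so we exclude this case. Let $\CH$ be the cycle that visits all points of $S$ counterclockwise along the boundary. Its exterior angles are non-negative and sum to $2\pi$.

For $u,v\in S$, the \emph{arc} $[u,v]$ is the counterclockwise path from $u$ to $v$ on $\CH$. The arc $[u,u]$ is a single vertex. The \emph{turn} of an arc is the sum of the exterior angles at its inner vertices. Both hull edges at an inner vertex belong to the arc, so edge-disjoint arcs have no inner vertex in common. This gives the following.

\begin{observation}\label{turn-obs}
The turns of pairwise edge-disjoint arcs sum to at most $2\pi$.
\end{observation}

The next lemma is the standard length bound for angle-monotone paths; see, e.g.,~\cite{BBC}. Related angle bounds for hull paths are used in~\cite{BDM} to analyze the greedy triangulation.

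\begin{lemma}\label{turn-lemma}
Let $0\leqslant\alpha<\frac{\pi}{2}$. If the turn of $[u,v]$ is at most $2\alpha$, then its length is at most $|uv|/\cos\alpha$.
\end{lemma}
\begin{proof}
The directions of the edges of $[u,v]$ lie in an angular interval of size $2\alpha$. Project the arc orthogonally onto the bisector of this interval. Each edge advances by at least $\cos\alpha$ times its length, and the total advance is at most $|uv|$.
\end{proof}

Call $[u,v]$ \emph{long} if its length exceeds $2|uv|$. By Lemma~\ref{turn-lemma} with $\alpha=\frac{\pi}{3}$, the turn of a long arc exceeds $\frac{2\pi}{3}$. With Observation~\ref{turn-obs}, this proves the following.

\begin{lemma}\label{three-lemma}
No three long arcs are pairwise edge-disjoint.
\end{lemma}

\section{Plane Spanners for Points in Convex Position}
\label{convex-section}

Since $5<\frac{3+4\pi}{3}$, the following statement implies the theorem of~\cite{BBD}.

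\begin{theorem}\label{main-thr}
Every finite planar point set in convex position has a plane $5$-spanner of degree at most $3$.
\end{theorem}

\subsection{Greedy Spanner on the Convex Hull}

The spanner is the output of Algorithm~\ref{greedy-alg} for $t=5$. We call the edges added in line~\ref{add-line} \emph{shortcuts}.

\begin{algorithm}[H]
\caption{\Greedy$(S,t)$}
\label{greedy-alg}
\textbf{Input:} A finite set $S$ in convex position and a number $t\geqslant 2$.\\
\textbf{Output:} A $t$-spanner of $S$ that contains $\CH$.
\begin{algorithmic}[1]
\State $G\gets\CH$
\For{each pair $\{u,v\}\subseteq S$, by non-decreasing $|uv|$, with ties in any order}
  \If{$|uv|_G>t|uv|$}
    \State add the edge $uv$ to $G$\label{add-line}
  \EndIf
\EndFor
\State \Return $G$
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{shortcut-obs}
If $uv$ is a shortcut, then $[u,v]$ and $[v,u]$ both have length greater than $t|uv|$. In particular, both are long, and $uv$ meets the boundary of the convex hull only at $u$ and $v$.
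\end{observation}

Indeed, both arcs are in $G$ when $uv$ is examined. Hence neither arc is the segment $uv$ itself, and by convexity this segment runs through the interior of the hull.

Planarity and the degree bound both follow from one fact, which we prove in Subsection~\ref{disjoint-section}.

\begin{theorem}\label{disjoint-thr}
No two shortcuts of \Greedy$(S,5)$ have a point in common, not even an endpoint.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-thr}]
Let $G$ be the output of \Greedy$(S,5)$. The inequality $|uv|_G\leqslant5|uv|$ holds once $\{u,v\}$ has been processed, and no edge is ever removed. So $G$ is a $5$-spanner. It is plane by Observation~\ref{shortcut-obs} and Theorem~\ref{disjoint-thr}. Each vertex lies on two hull edges and, by Theorem~\ref{disjoint-thr}, on at most one shortcut.
\end{proof}

\subsection{Proof of Theorem~\ref{disjoint-thr}}
\label{disjoint-section}

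Suppose that two shortcuts $ab$ and $uv$ have a common point $c$. Let $ab$ be the one added first, so that $|ab|\leqslant|uv|$. The two segments either cross inside the hull or share an endpoint. After exchanging the names $a$ and $b$ if necessary, the points $u,a,v,b$ are in counterclockwise order, where two cyclically consecutive ones may coincide. Thus the arcs
\[
A_1=[u,a],\qquad A_2=[a,v],\qquad A_3=[v,b],\qquad A_4=[b,u]
\]
partition the edges of $\CH$; see Figure~\ref{arcs-fig}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (u) at (0.8,0.8);
\coordinate (a) at (-0.7,0.85);
\coordinate (v) at (-1.1,-0.8);
\coordinate (b) at (0.6,-0.8);
\draw (u)--(0,0.9)--(a)--(-2.6,0.55)--(-3.6,0)--(-2.7,-0.55)--(v)
  --(-0.2,-0.85)--(b)--(2.6,-0.5)--(3.6,0.05)--(2.5,0.55)--cycle;
\draw[line width=1.6pt] (u)--(0,0.9)--(a)--(b)--(-0.2,-0.85)--(v);
\draw[dashed] (u)--(v);
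\foreach \p in {u,a,v,b} \fill (\p) circle (2pt);
\node[above right] at (u) {$u$};
\node[above left] at (a) {$a$};
\node[below left] at (v) {$v$};
\node[below right] at (b) {$b$};
\node at (0.2,0.06) {$c$};
\node at (0.05,1.15) {$A_1$};
\node at (-3.95,0) {$A_2$};
\node at (-0.25,-1.13) {$A_3$};
\node at (3.95,0.05) {$A_4$};
\end{tikzpicture}
\caption{The four arcs. The walk from $u$ to $v$ along $A_1$, $ab$, and $A_3$ is bold. If the shortcuts share an endpoint, then one arc is a single vertex.}
\label{arcs-fig}
\end{figure}

When $uv$ is examined, $G$ contains the walk from $u$ to $v$ that follows $A_1$, then $ab$, then $A_3$ backwards. If neither $A_1$ nor $A_3$ were long, the length of this walk would be at most
\begin{equation}\label{detour}
2\bigl(|ua|+|vb|\bigr)+|ab|
\leqslant 2\bigl(|uc|+|ca|+|vc|+|cb|\bigr)+|ab|
=2|uv|+3|ab|\leqslant 5|uv|,
\end{equation}
and $uv$ would not have been added. So one of $A_1,A_3$ is long. The same argument for the walk along $A_4$ backwards, $ba$, and $A_2$ shows that one of $A_2,A_4$ is long.

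These two long arcs are consecutive around the hull, because one has an odd index and the other an even index. The remaining two arcs are therefore consecutive as well, and their union is one of $[u,v]$, $[a,b]$, $[v,u]$, $[b,a]$. By Observation~\ref{shortcut-obs}, this union is long. We now have three pairwise edge-disjoint long arcs, contrary to Lemma~\ref{three-lemma}.\qed

\subsection{A Smaller Stretch Factor}

The third arc in this proof is more than $t$ times as long as the distance between its endpoints, but we used only the factor $2$. Using the factor $t$ improves the constant.

\begin{theorem}\label{golden-thr}
Every finite planar point set in convex position has a plane $(2+\sqrt5)$-spanner of degree at most $3$.
\end{theorem}
\begin{proof}
Let $\tau=\frac{1+\sqrt5}{2}$ and $t=2\tau+1=2+\sqrt5$. As before, it suffices to show that the shortcuts of \Greedy$(S,t)$ are pairwise disjoint. Repeat Subsection~\ref{disjoint-section} with $\tau$ in place of $2$ in the definition of a long arc. The bound in~\eqref{detour} becomes $\tau|uv|+(\tau+1)|ab|\leqslant t|uv|$. Two shortcuts that meet thus give three edge-disjoint arcs whose lengths exceed $\tau$, $\tau$, and $t$ times the distances between their respective endpoints. By Lemma~\ref{turn-lemma}, their turns sum to more than $4\alpha+2\beta$, where $\alpha=\arccos\frac1\tau$ and $\beta=\arccos\frac1t$. But
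\[
\cos2\alpha=\frac{2}{\tau^2}-1=2-\sqrt5=-\frac1t=\cos(\pi-\beta),
\]
so $4\alpha+2\beta=2\pi$. This contradicts Observation~\ref{turn-obs}.
\end{proof}

\section{Final Remarks}

Our proof bypasses the lune theorem of~\cite{BBD} and does not reprove it. The separate results of that paper on centrally symmetric sets, grids, and Steiner points are not treated here.

No construction that keeps all hull edges can guarantee degree 3 and a stretch factor below $3$. To see this, take the five points $p=(0,\epsilon)$, $(\pm1,0)$, and $(\pm3,\epsilon/2)$, for small $\epsilon>0$. Two edges at $p$ are hull edges, so $p$ is not adjacent to some $q\in\{(1,0),(-1,0)\}$. Every path from $p$ to $q$ then has length at least $3$, while $|pq|=\sqrt{1+\epsilon^2}$. The best constant for such constructions therefore lies between $3$ and $2+\sqrt5$, and we leave its value open.

\end{document}
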